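\documentclass[11pt,oneside]{amsart}
\usepackage{geometry,amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf k}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\bbs}{\mathbb S}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\BB}{\operatorname{Bar}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\wreg}{\operatorname{wreg}}
\newcommand{\gr}{\operatorname{gr}}

\title[Equivariant resolutions over Segre products]{Equivariant resolutions over Segre products\\ with one Koszul factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
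For a Koszul algebra $A$ and an arbitrary connected graded algebra $B$, we use ribbon Schur functors to construct minimal resolutions over the Segre product $A\circ B$. The case $B=\kk[y^d]$ is the resolution of Veronese modules due to Almousa, Perlman, Pevzner, Reiner and VandeBogert, but in general the rings are not Koszul and the resolutions are not linear. For commutative algebras with any number of gradings, we also express the equivariant Poincar\'e series as a quotient of two Hadamard products. This applies to invariant rings of diagonalizable groups and to horospherical varieties.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Fix a commutative ring $\kk$, a free module $V=\kk^n$, and the symmetric algebra $S=S(V)$. Almousa, Perlman, Pevzner, Reiner and VandeBogert \cite[Thm.~1.1]{APPRV} resolved the module $M=S_r\oplus S_{r+d}\oplus\cdots$ over the Veronese ring $R=S_0\oplus S_d\oplus\cdots$ by a minimal $GL(V)$-equivariant complex
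\begin{equation}\label{eq:veronese}
0\leftarrow M\leftarrow R\otimes\bbs^{\sigma(r)}\leftarrow R\otimes\bbs^{\sigma(d,r)}\leftarrow R\otimes\bbs^{\sigma(d,d,r)}\leftarrow\cdots .
\end{equation}
Here $\otimes=\otimes_\kk$, and $\bbs^{\sigma(\alpha)}$ is the Schur functor of the ribbon with row lengths $\alpha$, applied to $V$. VandeBogert \cite{VdB} then defined ribbon functors $\bbs_L^{\sigma(\alpha)}$ for any Koszul module $L$ over a Koszul algebra $A$. He used them to describe the syzygies of the associated modules over Veronese subalgebras and over {\it Segre products}
$$
A\circ B:=\bigoplus_{j\ge0}A_j\otimes B_j
$$
of Koszul algebras. In both papers the rings are Koszul and the resolutions are linear.

We remove the Koszul hypothesis from one of the two factors. Observe that the pair $R,M$ in \eqref{eq:veronese} is $S\circ B$, $S\circ N$, where $B=\kk[y^d]$ and $N=y^rB$. Our first theorem allows arbitrary $B$ and $N$. In particular $B$ need not be Koszul, commutative, or generated in one degree. Write
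$$
T^j:=\bigoplus_i\Tor_i^B(\kk,\kk)_j,\qquad U^j:=\bigoplus_i\Tor_i^B(\kk,N)_j ,
$$
each graded by the homological degree $i$. A {\it composition} will mean a sequence of integers $\alpha=(\alpha_1,\dots,\alpha_\ell)$ with $\ell\geq1$, $\alpha_1,\dots,\alpha_{\ell-1}\ge1$ and $\alpha_\ell\ge0$. Our remaining conventions are in Section~\ref{sec:prelim}.

\begin{thm}\label{thm:main}
Let $A$ be a Koszul algebra and $L$ a Koszul $A$-module, with compatible actions of a group $G$. Let $B$ be any graded algebra and $N$ any graded $B$-module for which all $T^j,U^j$ are $\kk$-projective, as is automatic over a field. Put $R=A\circ B$, $M=L\circ N$, and
$$
H=\bigoplus_{i\ge0}H_i:=\bigoplus_{\alpha}\ \bbs_L^{\sigma(\alpha)}\otimes T^{\alpha_1}\otimes\cdots\otimes T^{\alpha_{\ell-1}}\otimes U^{\alpha_\ell},
$$
where $\alpha$ runs over all compositions and $i$ is the total homological degree.
\begin{itemize}
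\item[(i)] There is a minimal projective resolution
$$
0\leftarrow M\leftarrow R\otimes H_0\leftarrow R\otimes H_1\leftarrow R\otimes H_2\leftarrow\cdots
$$
whose differential is given by formula \eqref{eq:differential}.
\item[(ii)] $\Tor_i^R(\kk,M)$ has a $G$-stable filtration with associated graded representation $H_i$.
\item[(iii)] The resolution can be taken $G$-equivariant if each defining inclusion
$$\bbs_L^{\sigma(\alpha)}\subseteq A_{\alpha_1}\otimes\cdots\otimes A_{\alpha_{\ell-1}}\otimes L_{\alpha_\ell}$$
splits equivariantly. This holds for $A=L=S$ and $G=GL(V)$ whenever $\QQ\subseteq\kk$.
\item[(iv)] If $B=\kk[y^d]$ and $N=y^rB$, the resolution is $G$-equivariant with no further hypothesis, and for $A=L=S$ it is \eqref{eq:veronese}.
\end{itemize}
\end{thm}

The terms are free if $\kk$ is a field, or if $A=L=S$ and the $T^j,U^j$ are free. Some input from $B$ is unavoidable, since $A=L=\kk[x]$ gives $R=B$ and $M=N$. The general differential depends on choices of splittings, and Example~\ref{ex:char3} shows that (iii) fails without its hypothesis.

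\begin{example}
Let $\Lambda\subseteq\NN$ be a submonoid, and let $\Gamma\subseteq\NN$ satisfy $\Lambda+\Gamma\subseteq\Gamma$. Taking $B=\kk[\Lambda]$ and $N=\kk[\Gamma]$ over a field $\kk$, the theorem resolves
$$
M=\bigoplus_{j\in\Gamma}S_j\qquad\text{over}\qquad R=\bigoplus_{j\in\Lambda}S_j .
$$
In characteristic zero the $S_j$ are pairwise non-isomorphic irreducibles, so this covers {\it every} $GL(V)$-stable subalgebra $R\subseteq S$ and every $GL(V)$-stable $R$-submodule $M\subseteq S$.
\end{example}

\begin{example}
Suppose $\Lambda$ is generated by coprime integers $a,b\ge2$, and $\kk$ is any commutative ring. Then $B=\kk[\Lambda]$ is a hypersurface. By Tate's resolution \cite{Tate}, the nonzero $T^j$ are free of rank one, and occur for $j=cab$, $cab+a$, $cab+b$, $cab+a+b$ with $c\ge0$, in the respective homological degrees $\theta(j)=2c$, $2c+1$, $2c+1$, $2c+2$. So for $i\geq 1$, the representation $\Tor^R_i(\kk,\kk)$ is filtered by one copy of $\bbs^{\sigma(\alpha)}$ for each $\alpha$ whose parts are positive numbers of this form with $\sum_p\theta(\alpha_p)=i$. When $(a,b)=(3,4)$, the resolution of $\kk$ begins
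$$
R\leftarrow R\otimes(S_3\oplus S_4)\leftarrow R\otimes\bigl(\bbs^{\sigma(3,3)}\oplus\bbs^{\sigma(3,4)}\oplus\bbs^{\sigma(4,3)}\oplus\bbs^{\sigma(4,4)}\oplus S_7\oplus S_{12}\bigr)\leftarrow\cdots .
$$
\end{example}

Theorem~\ref{thm:main} is proven in Section~\ref{sec:ribbon} by splitting the bar complex of $R$ into pieces indexed by ribbons. The same splitting computes $\Tor$ between two modules.

\begin{thm}\label{thm:tor}
In the setting of Theorem~\ref{thm:main}, let $N'$ be any graded right $B$-module, and put $M'=A\circ N'$. Then there is an isomorphism of bigraded $\kk$-modules
$$
\Tor^R(M',M)\cong \bigl(L\circ\Tor^B(N',N)\bigr)\oplus\bigoplus_{\alpha:\,\ell\ge2}\bbs_L^{\sigma(\alpha)}\otimes\Tor^B(N',\kk)_{\alpha_1}\otimes T^{\alpha_2}\otimes\cdots\otimes T^{\alpha_{\ell-1}}\otimes U^{\alpha_\ell}.
$$
The right side is the associated graded of a $G$-stable filtration on the left side. Under the hypothesis of Theorem~\ref{thm:main}(iii), the isomorphism is equivariant.
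\end{thm}

For $A=L=S$, $B=\kk[y^d]$, $N'=y^{r'}B$ and $N=y^rB$ with $r,r'\geq 1$, the sum over $\alpha$ has the single term $\bbs^{\sigma(r',d^i,r)}$ in homological degree $i$. These are the representations found in \cite[Thms.~1.6, 1.8]{APPRV}.

Section~\ref{sec:multi} treats commutative $\NN^m$-graded algebras over a field, with $A\circ B=\bigoplus_{\lambda\in\NN^m}A_\lambda\otimes B_\lambda$. There we replace the splitting by an argument with minimal models. Define Hilbert and Poincar\'e series with coefficients in the Grothendieck ring of finite-dimensional $G$-representations:
$$
h_L=\sum_\lambda[L_\lambda]\,z^\lambda,\qquad P^R_M=\sum_{i,\lambda}[\Tor^R_i(\kk,M)_\lambda]\,t^iz^\lambda .
$$
Let $*$ be the Hadamard product in $z$, so that $\sum f_\lambda z^\lambda*\sum g_\lambda(t) z^\lambda=\sum f_\lambda g_\lambda(t) z^\lambda$.

\begin{thm}\label{thm:multi}
Let $\kk$ be a field and $A,B$ commutative $\NN^m$-graded algebras, with $\NN^m$-graded modules $L,N$. Assume that $A$ and $L$ are Koszul for the total degree and carry compatible $G$-actions. Then $R=A\circ B$ and $M=L\circ N$ satisfy
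$$
\frac1{P^R_\kk}=h_A*\frac1{P^B_\kk}\qquad\text{and}\qquad\frac{P^R_M}{P^R_\kk}=h_L*\frac{P^B_N}{P^B_\kk}.
$$
\end{thm}

The proof again produces the minimal resolution; see Theorem~\ref{thm:multires}. The first identity can be viewed as an extension of the classical relation $P^A_\kk(t,z)\,h_A(-tz)=1$, which is the case $B=\kk[y_1,\dots,y_m]$. That case also shows that $A$ must be Koszul for the identity to hold. When $A=L$ is a polynomial ring and $B=\kk[y_1,\dots,y_m]$, the module $M$ is the {\it expansion} of $N$, whose minimal resolution was found by Bayati and Herzog \cite{BH}. We know of no earlier formula for these series when $B$ is a general non-Koszul algebra. Section~\ref{sec:consequences} draws consequences for rationality of Poincar\'e series, for weighted Veronese rings, and for horospherical varieties.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Homological preliminaries}\label{sec:prelim}
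%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Koszul algebras and modules}

Until Section~\ref{sec:multi}, {\it graded} means $\NN$-graded with finitely generated projective homogeneous components over $\kk$. Graded algebras are associative $\kk$-algebras with degree zero part $\kk$, and modules are left modules unless stated otherwise. As in \cite{APPRV}, a complex $(F,\partial)$ over $R$ is {\it minimal} if $\partial F\subseteq R_+F$. The group $G$ acts $\kk$-linearly on $A$ and $L$, preserving degrees and products. It acts trivially on $B$ and its modules.

For a graded $A$-module $Z$, set $\reg Z:=\sup\{j-i:\Tor^A_i(\kk,Z)_j\ne0\}$. Call $Z$ {\it Koszul} if $\reg Z\le0$; such a module is generated in degree $0$. Call $A$ Koszul if $\kk$ is a Koszul module. We use three standard estimates. A short exact sequence $0\to Z'\to Z\to Z''\to0$ gives
\begin{equation}\label{eq:ses}
\reg Z\le\max(\reg Z',\reg Z''),\qquad\reg Z'\le\max(\reg Z,\reg Z''+1),
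\end{equation}
and an exact sequence $\cdots\to Z^{(1)}\to Z^{(0)}\to Z\to0$ gives
\begin{equation}\label{eq:long}
\reg Z\le\sup_p\,(\reg Z^{(p)}-p).
\end{equation}

Define $\tau_aZ$ by $(\tau_aZ)_j=Z_{a+j}$ for $j\ge0$, and put $\Omega Z:=\ker(A\otimes Z_0\to Z)$. The following is well known; compare \cite[Chap.~2, Prop.~1.1]{PP}.

\begin{lemma}\label{lem:trunc}
If $A$ and $Z$ are Koszul, then $\tau_aZ$ is Koszul for $a\ge0$, and $\tau_a\Omega Z$ is Koszul for $a\ge1$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:ses} to $0\to Z_{\ge1}\to Z\to Z_0\to0$ and to $0\to\Omega Z\to A\otimes Z_0\to Z\to0$. Both sequences split over $\kk$. Both kernels vanish in degree $0$ and have regularity at most $1$. Hence $\tau_1Z$ and $\tau_1\Omega Z$ are Koszul, and one iterates $\tau_1$.
\end{proof}

\subsection{Ribbon Schur functors}

Let $L$ be a Koszul module over a Koszul algebra $A$. We identify a composition $\alpha$ of $e$ with the subset
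$$
J=\{\alpha_1,\ \alpha_1+\alpha_2,\ \dots,\ \alpha_1+\cdots+\alpha_{\ell-1}\}\subseteq[e]:=\{1,\dots,e\}.
$$
Since $\alpha_\ell=0$ is allowed, every subset of $[e]$ occurs exactly once. Put
$$
L^J:=A_{\alpha_1}\otimes\cdots\otimes A_{\alpha_{\ell-1}}\otimes L_{\alpha_\ell}.
$$
For $I\subseteq J$, multiplying adjacent factors gives an equivariant map $\mu^J_I:L^J\to L^I$, and these maps compose transitively.

\begin{definition}[cf.\ \cite{VdB}]
The {\it ribbon Schur module} is $\bbs_L^{\sigma(\alpha)}=\bbs^J_L:=\bigcap_{j\in J}\ker\mu^J_{J\setminus\{j\}}\subseteq L^J$.
\end{definition}

For $A=L=S$ and $\alpha_\ell\geq1$, this is the classical ribbon Schur functor by \cite[\S3.2]{APPRV}. We need one case of the concatenation/near-concatenation sequences of \cite{APPRV,VdB}, and include a proof.

\begin{lemma}\label{lem:ses}
For $a\ge1$ and any composition $\alpha$, multiplication gives an exact sequence of finitely generated projective $\kk$-modules
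$$
0\to\bbs_L^{\sigma(a,\alpha_1,\dots,\alpha_\ell)}\to A_a\otimes\bbs_L^{\sigma(\alpha)}\to\bbs_L^{\sigma(a+\alpha_1,\alpha_2,\dots,\alpha_\ell)}\to0 .
$$
Consequently each $\bbs_L^J$ is a $\kk$-module summand of $L^J$.
\end{lemma}

\begin{proof}
Let $Z^\alpha$ be the $A$-module whose degree $j$ part is $\bbs_L^{\sigma(j+\alpha_1,\alpha_2,\dots,\alpha_\ell)}$ for $j\geq 0$, with $A$ acting on the leftmost factor. By the definition and flatness of $A_a$, the kernel of $A_a\otimes Z^\alpha_0\to Z^\alpha_a$ is $\bbs_L^{\sigma(a,\alpha)}$. Thus $Z^{(a,\alpha)}=\tau_a\Omega Z^\alpha$, while $Z^{(\alpha_1)}=\tau_{\alpha_1}L$. Lemma~\ref{lem:trunc} and induction on $\ell$ show that every $Z^\alpha$ is Koszul. In particular it has projective components and is generated in degree $0$, which gives the sequence. The sequence splits over $\kk$, and the last assertion follows by induction on $\ell$.
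\end{proof}

\subsection{Bar complexes and perturbation}

The bar complex $\BB(M',R,M)$ has $q^{th}$ term $M'\otimes R_+^{\otimes q}\otimes M$ and differential
$$
u_0\otimes\cdots\otimes u_{q+1}\longmapsto\sum_{p=0}^q(-1)^p\,u_0\otimes\cdots\otimes u_pu_{p+1}\otimes\cdots\otimes u_{q+1}\qquad(q\ge1).
$$
Its homology is $\Tor^R(M',M)$. The complex $\BB(R,R,M)=R\otimes\BB(\kk,R,M)$ is a projective resolution of $M$. Its differential is $b+\delta$, where $\delta$ is the term $p=0$ and $b$ is extended $R$-linearly from $\BB(\kk,R,M)$.

A {\it contraction} of a complex $(Z,b)$ onto its homology $H$ consists of chain maps $\iota:H\to Z$ and $\pi:Z\to H$, where $H$ has zero differential, and a map $\eta:Z\to Z$ of degree $1$, satisfying
$$
\pi\iota=1,\qquad\iota\pi-1=b\eta+\eta b,\qquad\eta\iota=0,\quad\pi\eta=0,\quad\eta^2=0 .
$$
A bounded-below complex of projective modules with projective homology has a contraction, being the direct sum of its homology and a split exact complex. We use the homological perturbation lemma in the following form; see \cite{Crainic}.

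\begin{lemma}\label{lem:hpl}
Suppose given a contraction as above and a map $\epsilon:Z\to Z$ of degree $-1$, such that $(b+\epsilon)^2=0$ and $\eta\epsilon$ is locally nilpotent. Then
$\partial=\sum_{p\ge0}\pi\epsilon(\eta\epsilon)^p\iota$
is a differential on $H$, and $\sum_{p\ge0}(\eta\epsilon)^p\iota$ is a homotopy equivalence $(H,\partial)\to(Z,b+\epsilon)$.
\end{lemma}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Splitting the bar complex and proofs of Theorems~\ref{thm:main} and~\ref{thm:tor}}\label{sec:ribbon}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{A simultaneous splitting into ribbons}

Using Lemma~\ref{lem:ses}, choose a $\kk$-linear retraction $\rho_I:L^I\to\bbs_L^I$ for every $e$ and every $I\subseteq[e]$. No compatibility among these choices is required. Define
$$
\Phi_J:L^J\longrightarrow\bigoplus_{I\subseteq J}\bbs_L^I,\qquad u\longmapsto\bigl(\rho_I\,\mu^J_I(u)\bigr)_{I\subseteq J}.
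$$

\begin{prop}\label{prop:split}
Each $\Phi_J$ is an isomorphism. For $J'\subseteq J$, these isomorphisms identify $\mu^J_{J'}$ with the projection onto the summands indexed by $I\subseteq J'$.
\end{prop}

\begin{proof}
The second assertion is transitivity of the maps $\mu$. For injectivity, let $u\ne0$, and take $I$ minimal under inclusion with $\mu^J_I(u)\ne0$. Then $\mu^J_I(u)$ lies in $\bbs_L^I$, so it is fixed by $\rho_I$, and $\Phi_J(u)\neq0$.

For surjectivity, order subsets totally by $I'\prec I$ if $\sum_{i\in I'}2^i<\sum_{i\in I}2^i$. By downward induction along $\prec$, it is enough to prove this claim:
\begin{quote}
for $I\subseteq J$ and $s\in\bbs^I_L$, there is $u\in L^J$ with $\mu^J_I(u)=s$ and with $\mu^J_{I'}(u)=0$ for all $I'\subseteq J$ satisfying $I'\prec I$.
\end{quote}
We induct on $|J|$, for all $e$ at once, the case $J=\varnothing$ being trivial. Let $a=\min J$, and for $I\subseteq J$ write $\hat I=\{i-a:i\in I,\ i>a\}\subseteq[e-a]$. Then $L^J=A_a\otimes L^{\hat J}$. The map $\mu^J_I$ is $1\otimes\mu^{\hat J}_{\hat I}$, followed by multiplication of the first two factors if $a\notin I$.

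By Lemma~\ref{lem:ses}, there is an element $\sum_pv_p\otimes s_p$ of $A_a\otimes\bbs_L^{\hat I}$ that equals $s$ if $a\in I$, and multiplies to $s$ if $a\notin I$. Choose $u_p\in L^{\hat J}$ for each $s_p$ by the inductive hypothesis, and put $u=\sum_pv_p\otimes u_p$. Then $\mu^J_I(u)=s$. If $I'\prec I$, there are two cases. Either $\hat{I'}\prec\hat I$, and then $\mu^J_{I'}(u)=0$ by the choice of the $u_p$. Or $a\in I$ and $I'=I\setminus\{a\}$, and then $\mu^J_{I'}(u)=\mu^I_{I'}(s)=0$.
\end{proof}

Now let $N'$ be a graded right $B$-module and $M'=A\circ N'$. For each composition $\alpha$, define a complex
$$
Q^\alpha:=\begin{cases}\BB(N',B,N)_{\alpha_1}&\text{if }\ell=1,\\[2pt]
\BB(N',B,\kk)_{\alpha_1}\otimes\Bigl(\bigotimes_{p=2}^{\ell-1}\BB(\kk,B,\kk)_{\alpha_p}\Bigr)\otimes\BB(\kk,B,N)_{\alpha_\ell}&\text{if }\ell\ge2,\end{cases}
$$
where the subscripts indicate internal degree.

\begin{prop}\label{prop:bar}
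The maps $\Phi_J$ induce an isomorphism of complexes
$$
\BB(M',R,M)\cong\bigoplus_\alpha\ \bbs_L^{\sigma(\alpha)}\otimes Q^\alpha .
$$
It is equivariant if all $\rho_I$ are. In general, for each $c$ the summands with $\ell>c$ form a $G$-stable subcomplex, and the isomorphism is equivariant on the successive quotients of this filtration.
\end{prop}

\begin{proof}
Fix an internal degree $e$. To a tensor $u_0\otimes\cdots\otimes u_{q+1}$ of homogeneous elements, attach its set of {\it cuts}
$$
J=\{\deg u_0+\cdots+\deg u_p:0\le p\le q\}\subseteq\{0,1,\dots,e\},
$$
which has $q+1$ elements. This decomposes $\BB(N',B,N)_e$ into summands $N^J$ indexed by the nonempty $J\subseteq\{0,\dots,e\}$. The corresponding summand of $\BB(M',R,M)_e$ is $L^{J\setminus\{0\}}\otimes N^J$. The $p^{th}$ term of the differential deletes one cut from $J$. It acts on $L^{J\setminus\{0\}}$ by a map $\mu$, which is the identity if the cut is $0$, and on $N^J$ by the $p^{th}$ term of the differential of $\BB(N',B,N)$.

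By Proposition~\ref{prop:split}, the complex is therefore the direct sum over $I\subseteq[e]$ of
$$
\bbs_L^I\otimes\bigoplus_{J\supseteq I}N^J,
$$
where the second factor has the bar differential with the terms deleting an element of $I$ omitted. For $I=\varnothing$ this factor is $\BB(N',B,N)_e$. For $I\ne\varnothing$, breaking each tensor at the cuts in $I$ identifies it with $Q^\alpha$, where $\alpha$ is the composition of $I$. The signs agree: a term of the differential acting in one piece has its index $p$ shifted by the number of factors $B_+$ in the earlier pieces, which is their homological degree.

It remains to consider the filtration. As in the proof of injectivity in Proposition~\ref{prop:split}, the components of $\Phi_J(u)$ with $|I|<c$ all vanish if and only if $\mu^J_I(u)=0$ for all $|I|<c$. This condition is $G$-stable. When it holds, $\mu^J_I(u)$ lies in $\bbs_L^I$ for $|I|=c$. So the components with $|I|=c$ are given by the equivariant maps $\mu^J_I$.
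\end{proof}

\begin{remark}
Over a field, Proposition~\ref{prop:split} is a form of Backelin's distributivity criterion for Koszulity; see \cite{BF} and \cite[Chap.~2]{PP}. Related filtrations, for Segre products whose factors are all Koszul, are in \cite{VdB}. Proposition~\ref{prop:bar} also has a combinatorial precursor. Ehrenborg and Hedmark \cite{EH} decomposed the homology of certain complexes of ordered set partitions with restricted block sizes into ribbon Specht modules tensored with homology groups of links. Closely related complexes occur as multilinear weight spaces of our bar complex when $A=S$ and $B$ is a semigroup ring.
\end{remark}

\subsection{Tor and proof of Theorem~\ref{thm:tor}}

Take homology in Proposition~\ref{prop:bar}. The ribbon modules are projective, so the summands with $\ell=1$ contribute $\bigoplus_eL_e\otimes\Tor^B(N',N)_e$. The complexes $\BB(\kk,B,\kk)_j$ and $\BB(\kk,B,N)_j$ contract onto the projective modules $T^j$ and $U^j$. Hence for $\ell\ge2$, the homology of $Q^\alpha$ is
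$$
\Tor^B(N',\kk)_{\alpha_1}\otimes T^{\alpha_2}\otimes\cdots\otimes T^{\alpha_{\ell-1}}\otimes U^{\alpha_\ell}.
$$
The statements about $G$ pass to homology, because the filtration in Proposition~\ref{prop:bar} is by direct summands of the complex. \qed

\subsection{The resolution and proof of Theorem~\ref{thm:main}}

Take $N'=\kk$, so that $M'=\kk$. Then Theorem~\ref{thm:tor} is assertion (ii).

\vskip.1in\noindent{\sf Proof of (i).}
Choose a contraction of each $Q^\alpha$ onto $T^{\alpha_1}\otimes\cdots\otimes T^{\alpha_{\ell-1}}\otimes U^{\alpha_\ell}$ and tensor it with the identity of $\bbs_L^{\sigma(\alpha)}$. Through Proposition~\ref{prop:bar}, these give a contraction $(\iota,\pi,\eta)$ of $\BB(\kk,R,M)$ onto $H$ that preserves internal degree. Extend it $R$-linearly to $(R\otimes\BB(\kk,R,M),b)$. The map $\delta$ strictly lowers the internal degree of the factor $\BB(\kk,R,M)$, so $\eta\delta$ is locally nilpotent. By Lemma~\ref{lem:hpl},
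\begin{equation}\label{eq:differential}
\partial=\pi\delta\iota+\pi\delta\eta\delta\iota+\pi\delta\eta\delta\eta\delta\iota+\cdots
\end{equation}
makes $R\otimes H$ a complex of $R$-modules homotopy equivalent to $\BB(R,R,M)$. It therefore resolves $M$. It is minimal because $\delta$ has image in $R_+\otimes\BB(\kk,R,M)$.

\vskip.1in\noindent{\sf Proof of (iii).}
If the $\rho_I$ are equivariant, then so are $\iota,\pi,\eta$, since $G$ acts trivially on $Q^\alpha$. The map $\delta$ is always equivariant, and hence so are $\partial$ and the augmentation. For $A=L=S$ and $\kk=\QQ$, equivariant $\rho_I$ exist by complete reducibility of polynomial representations. Their equivariance is a polynomial identity in the matrix entries, so it persists under extension of scalars to any $\QQ$-algebra.

\vskip.1in\noindent{\sf Proof of (iv).}
Here the only nonzero $T^j$ with $j\geq1$ is $T^d=\kk$, in homological degree $1$. The only nonzero $U^j$ is $U^r=\kk$, in homological degree $0$. Thus $H_i=\bbs_L^{\sigma(d^i,r)}$. For $\alpha=(d^i,r)$, with subset $I$, the complex $Q^\alpha$ consists of the single summand $N^I=\kk$. Since $\Phi_I$ restricts to the identity on $\bbs_L^I$, the map $\iota$ is the inclusion
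$$
\bbs_L^{\sigma(d^i,r)}\subseteq A_d^{\otimes i}\otimes L_r=R_d^{\otimes i}\otimes M_r .
$$
For $i\geq1$ one has $\bbs_L^{\sigma(d^i,r)}\subseteq A_d\otimes\bbs_L^{\sigma(d^{i-1},r)}$, so the image of $\delta\iota$ lies in the image of $\iota$. As $\eta\iota=0$, only the first term of \eqref{eq:differential} survives, and $\partial$ is the $R$-linear extension of this last inclusion. It is equivariant, and for $A=L=S$ it is the differential of \cite[\S4]{APPRV}. \qed

\subsection{An obstruction in positive characteristic}

The equivariance of \eqref{eq:veronese} over every $\kk$ does not extend to all $N$, even when $R=S$.

\begin{example}\label{ex:char3}
Let $\kk$ be an infinite field of characteristic $3$, and $n=3$. Take $A=L=S$, $B=\kk[y]$ and $N=(y)/(y^3)$, so that $M=S_+/S_+^3$. Theorem~\ref{thm:main} gives $H_0=V$ and $H_1=\wedge^2V\oplus S_3$. Suppose a minimal graded resolution $F$ of $M$ had a compatible rational $GL(V)$-action. In degree $3$, the composite $(F_1)_3\to(F_0)_3=S_2\otimes V\to S_3$ would give an exact sequence
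$$
0\to V\otimes\wedge^2V\to(F_1)_3\to S_3\to0 .
$$
Pass to $x_1x_2x_3$-weight spaces, and restrict to the group of order $3$ permuting the variables cyclically. The left term becomes the regular representation, which is injective, so the sequence splits. Hence some invariant of this weight in $S_2\otimes V$ maps to $x_1x_2x_3$. But these invariants are spanned by $x_1x_2\otimes x_3+x_2x_3\otimes x_1+x_3x_1\otimes x_2$, which maps to $3x_1x_2x_3=0$. This is a contradiction.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Several gradings and proof of Theorem~\ref{thm:multi}}\label{sec:multi}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

From now on $\kk$ is a field. Algebras and modules are $\NN^m$-graded with finite-dimensional components, and algebras equal $\kk$ in multidegree $0$. The algebras $A,B$ are commutative, and $A$ is Koszul for the total degree $|\lambda|=\sum_j\lambda_j$. Write $Z_{\ge\lambda}=\bigoplus_{\nu\in\NN^m}Z_{\lambda+\nu}$, and let $\tau_\lambda Z$ be the same module with $Z_{\lambda+\nu}$ placed in multidegree $\nu$. The functor $\circ$ is exact in each variable, and
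\begin{equation}\label{eq:shift}
L\circ\bigl(Z(-\lambda)\bigr)=(\tau_\lambda L\circ Z)(-\lambda),\qquad \bigl(L(-\lambda)\bigr)\circ Z=(L\circ\tau_\lambda Z)(-\lambda).
\end{equation}

We will replace $B$ by a minimal model $C$. The algebra $A\circ C$ turns out to be Koszul for a new grading, the word length in $C$, whether or not $B$ is Koszul.

\subsection{Truncations}

The first lemma uses the standard argument for algebra retracts; compare \cite[\S1]{OHH} and \cite{Blum}.

\begin{lemma}\label{lem:multitrunc}
If $L$ is a Koszul $A$-module, then so is $\tau_\lambda L$ for every $\lambda\in\NN^m$.
\end{lemma}

\begin{proof}
By iteration, we may assume $\lambda$ is the $j^{th}$ unit vector. Let $A',L'$ be the parts of $A,L$ in multidegrees $\nu$ with $\nu_j=0$. Then $A'$ is both a subalgebra and a quotient of $A$, and $L'=L/L_{\ge\lambda}$.

Let $F$ be the minimal $A$-free resolution of $A'$, and $F'$ the minimal $A'$-free resolution of an $A'$-module $Z$. Since $A$ is commutative, $F\otimes_{A'}F'$ is a complex of free $A$-modules. It is minimal, and quasi-isomorphic to $A'\otimes_{A'}F'$, hence to $Z$. Therefore
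$$
\Tor^A(\kk,Z)\cong\Tor^A(\kk,A')\otimes\Tor^{A'}(\kk,Z).
$$
Taking $Z=\kk$ shows that $A'$ is a Koszul $A$-module. Restricting the linear resolution of $L$ to multidegrees with $\nu_j=0$ shows that $L'$ is Koszul over $A'$. Taking $Z=L'$ now shows that $L'$ is Koszul over $A$. By \eqref{eq:ses}, $\reg L_{\ge\lambda}\le1$, as required.
\end{proof}

\subsection{Segre products with a free graded-commutative algebra}

Let $X$ be a set of variables with nonzero multidegrees in $\NN^m$, finitely many in each multidegree, each declared even or odd. Let $C=\kk[X]$ be the polynomial algebra on the even variables tensored with the exterior algebra on the odd ones, and put $E:=A\circ C$.

Both $C$ and $E$ are also graded by {\it word length}, where each variable has length $1$ and $A$ has length $0$. For a module $Z$ over $C$ or $E$ carrying both gradings, let $\wreg Z$ be its regularity with respect to word length. Let $\wreg_{<e}Z$ be defined in the same way, using only the part of $\Tor(\kk,Z)$ in multidegrees $\nu$ with $|\nu|<e$. The estimates \eqref{eq:ses} and \eqref{eq:long} hold one multidegree at a time, so they apply to both invariants.

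\begin{lemma}\label{lem:free}
For every $\lambda\in\NN^m$, the $C$-module $\tau_\lambda C$ has $\wreg\tau_\lambda C\le|\lambda|$.
\end{lemma}

\begin{proof}
For $X'\subseteq X$, regard $\kk[X']$ as the $C$-module $C\otimes_{\kk[X\setminus X']}\kk$. It has $\wreg\kk[X']\le0$, since $\kk[X\setminus X']$ is Koszul for word length and $C$ is free over it. Any given multidegree of $\Tor$ involves only finitely many variables. So it suffices to prove $\wreg\kk[X']_{\ge\lambda}\le|\lambda|$ for finite $X'$, which we do by induction on $|\lambda|+|X'|$.

We may assume $\lambda\ne0$ and $\kk[X']_{\ge\lambda}\ne0$. Then some $x\in X'$ has a multidegree whose support meets that of $\lambda$. The componentwise maximum $\lambda'=\max(\lambda-\deg x,0)$ has $|\lambda'|\le|\lambda|-1$. Let $X''=X'$ if $x$ is even, and $X''=X'\setminus\{x\}$ if $x$ is odd. Right multiplication by $x$ gives an exact sequence
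$$
0\to\kk[X'']_{\ge\lambda'}\xrightarrow{\ \cdot x\ }\kk[X']_{\ge\lambda}\to\kk[X'\setminus\{x\}]_{\ge\lambda}\to0,
$$
whose first map raises word length by $1$. By \eqref{eq:ses} and induction, the middle term has $\wreg$ at most $\max(|\lambda'|+1,|\lambda|)=|\lambda|$.
\end{proof}

The next proof resolves the two factors alternately, in the manner of the arguments for diagonal subalgebras in \cite{CHTV,Blum}.

\begin{prop}\label{prop:koszul}
For every Koszul $A$-module $L$, the $E$-module $L\circ C$ has $\wreg(L\circ C)\le0$.
\end{prop}

\begin{proof}
We show by induction on $e$ that $\wreg_{<e}(L\circ C)\le0$ for all Koszul $L$. The case $e=0$ is vacuous. Assume the statement for $e$.

First we claim that
\begin{equation}\label{eq:step}
\wreg_{<e}(A\circ\tau_\lambda C)\le|\lambda|\qquad\text{for all }\lambda\in\NN^m.
\end{equation}
By Lemma~\ref{lem:free}, the $p^{th}$ term of the minimal $C$-free resolution of $\tau_\lambda C$ is a sum of modules $C(-\nu)$, with $\nu\in\NN^m$ and with generator in word length at most $p+|\lambda|$. Apply $A\circ(-)$. By \eqref{eq:shift}, each summand becomes $(\tau_\nu A\circ C)(-\nu)$ with word length raised by at most $p+|\lambda|$. Lemma~\ref{lem:multitrunc} and the inductive hypothesis show that this module has $\wreg_{<e}\le p+|\lambda|$. So \eqref{eq:long} gives \eqref{eq:step}.

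Now apply $(-)\circ C$ to the minimal $A$-free resolution of $L$, whose $p^{th}$ term is a sum of modules $A(-\lambda)$ with $|\lambda|=p$. The term $p=0$ becomes a free $E$-module generated in word length $0$. For $p\ge1$, each summand becomes $(A\circ\tau_\lambda C)(-\lambda)$. Since $\lambda\neq0$, one has
$$
\wreg_{<e+1}\bigl((A\circ\tau_\lambda C)(-\lambda)\bigr)\le\wreg_{<e}(A\circ\tau_\lambda C)\le p .
$$
By \eqref{eq:long}, $\wreg_{<e+1}(L\circ C)\le0$.
\end{proof}

\subsection{Minimal models and the resolution}

A {\it minimal model} of $B$ is a quasi-isomorphism of dg algebras $C=\kk[X]\to B$ whose differential strictly raises word length; see \cite[\S7.2]{Avramov}. Each variable now also has a dg degree $s\ge0$, which determines its parity. We recall the construction, which works in any characteristic. Suppose variables of total degree less than $e$ have been chosen, so that $C\to B$ is a quasi-isomorphism in total degrees less than $e$. For each $\lambda$ with $|\lambda|=e$, adjoin variables of multidegree $\lambda$ killing a basis of the homology of the mapping cone of $C_\lambda\to B_\lambda$. There are finitely many of them. Their differentials are decomposable, because all earlier variables have smaller total degree.

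The same procedure gives a dg $C$-module $D$, free over $C$ on a set $Y$, with a quasi-isomorphism $D\to N$ and with differential mapping $Y$ into $C_+D$. Give $Y$ word length $0$, so that this differential also strictly raises word length. Put $W:=L\circ D$. By exactness of $\circ$, the maps $E\to R$ and $W\to M$ are quasi-isomorphisms.

Writing $\kk X,\kk Y$ for the linear spans, define
$$
K_q\subseteq(A\circ\kk X)^{\otimes q}\otimes(L\circ\kk Y)
$$
to be the intersection of the kernels of the $q$ maps that multiply two adjacent factors inside $E$ or $W$. Let $K_{q,s}$ be its part of dg degree $s$, and $K=\bigoplus_qK_q$. These spaces play the role of the ribbons. In the Veronese case, $X=\{y^d\}$, $Y=\{y^r\}$ and $K_q=\bbs_L^{\sigma(d^q,r)}$.

\begin{thm}\label{thm:multires}
In the setting of Theorem~\ref{thm:multi}, the minimal $R$-free resolution of $M$ has $i^{th}$ term $R\otimes\bigoplus_{q+s=i}K_{q,s}$. Moreover, $\Tor_i^R(\kk,M)$ has a $G$-stable filtration with quotients $K_{q,i-q}$. If $G$ is linearly reductive and acts rationally, the resolution can be taken equivariant.
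\end{thm}

\begin{proof}
Let $Z=\bigoplus_qE_+^{\otimes q}\otimes W$. It is graded by multidegree, by bar length $q$, by dg degree $s$ and by word length $w$, and always $w\ge q$. Let $b$ be the bar differential on $Z$, formed by ignoring the dg structures of $E$ and $W$. Let $\kappa$ be $(-1)^q$ times the tensor product of their differentials. Then $b$ lowers $q$ by $1$ and preserves $s,w$, while $\kappa$ preserves $q$, lowers $s$ by $1$, and strictly raises $w$.

By \eqref{eq:shift}, the underlying $E$-module of $W$ is a direct sum of modules $(\tau_\lambda L\circ C)(-\lambda)$. So $\wreg W\le0$ by Lemma~\ref{lem:multitrunc} and Proposition~\ref{prop:koszul}. In other words, the homology of $(Z,b)$ is concentrated where $w=q$. The part of $Z$ with $w=q$ is $(A\circ\kk X)^{\otimes q}\otimes(L\circ\kk Y)$. It contains no nonzero boundaries, and the $q$ terms of $b$ map it into distinct summands of $Z$. Hence the homology of $(Z,b)$ is $K$. Choose a contraction $(\iota,\pi,\eta)$ of $(Z,b)$ onto $K$ preserving multidegree, $s$ and $w$, and extend it $R$-linearly.

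Regard $R$ as a right $E$-module. The total complex of $\BB(R,E,W)$ is $R\otimes Z$, graded by $q+s$, with differential $b+\kappa+\delta$. It maps quasi-isomorphically to $\BB(R,R,M)$, since it does so for each fixed $q$ by the K\"unneth formula. The perturbation $\epsilon=\kappa+\delta$ strictly lowers the sum of $s$ and the total degree of the factor $Z$, whereas $\eta$ preserves this sum. Lemma~\ref{lem:hpl} therefore applies, and makes $R\otimes K$ a free resolution of $M$ with differential $\sum_p\pi\epsilon(\eta\epsilon)^p\iota$.

Modulo $R_+$ the map $\delta$ vanishes, and this differential becomes $\sum_p\pi\kappa(\eta\kappa)^p\iota$. The map $\kappa(\eta\kappa)^p$ raises $q$ by $p$ and raises $w$ by at least $p+1$. It therefore carries $\iota(K)$ into the part of $Z$ with $w>q$, on which $\pi$ vanishes. So the resolution is minimal.

The double complex $(Z,b,\kappa)$ gives a $G$-equivariant spectral sequence with first page $K$, converging to $\Tor^R(\kk,M)$. We have just shown that these two spaces have the same finite dimension in each multidegree. Hence the spectral sequence degenerates, which gives the filtration. Finally, for linearly reductive $G$ the contraction can be chosen equivariant.
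\end{proof}

\begin{remark}
Briggs, Cameron, Letz and Pollitz \cite{BCLP} also construct resolutions over non-Koszul rings from the Koszul dual of an auxiliary dg algebra, in their case the derived fiber of a ring homomorphism.
\end{remark}

\subsection{Poincar\'e series and proof of Theorem~\ref{thm:multi}}

For a representation $Z$ graded by multidegree $\lambda$, word length $w$ and dg degree $s$, put
$$
\chi(Z):=\sum_{\lambda,w,s}[Z_{\lambda,w,s}]\,(-t)^w\,t^s\,z^\lambda .
$$
This is multiplicative on tensor products. The bar differential $b$ preserves $\lambda,w,s$, and its $q^{th}$ homology $K_q$ has word length $q$. Taking Euler characteristics and applying Theorem~\ref{thm:multires} gives
\begin{equation}\label{eq:euler}
\frac{\chi(W)}{\chi(E)}=\sum_q(-1)^q\chi(E_+)^q\chi(W)=\sum_q(-1)^q\chi(K_q)=P^R_M .
\end{equation}
In the case $L=\kk$, $N=B$, $D=C$, one has $W=M=\kk$. Thus
\begin{equation}\label{eq:chi}
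\frac1{P^R_\kk}=\chi(E)=h_A*\chi(C),\qquad\frac{P^R_M}{P^R_\kk}=\chi(W)=h_L*\chi(D),
\end{equation}
where the second identity follows from the first and \eqref{eq:euler}.

The models $C,D$ do not depend on $A,L$. So we may apply \eqref{eq:chi} with $A=L=\kk[x_1,\dots,x_m]$ in its fine grading, for which $R=B$ and $M=N$. This gives $\chi(C)=1/P^B_\kk$ and $\chi(D)=P^B_N/P^B_\kk$. Substituting these into \eqref{eq:chi} proves the theorem. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Some consequences}\label{sec:consequences}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We keep the hypotheses of Theorem~\ref{thm:multi}.

\subsection{Rationality and Koszulity}

In this subsection $G$ is trivial.

\begin{cor}\label{cor:rational}
Assume that $m=1$, or that $\dim A_\lambda$ and $\dim L_\lambda$ are polynomial functions of $\lambda\in\NN^m$. If $P^B_\kk$ and $P^B_N$ are rational functions of $t$ and $z$, then so are $P^R_\kk$ and $P^R_M$.
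\end{cor}

\begin{proof}
For $m=1$, the series $h_A,h_L$ are rational, and Hadamard products of rational series in one variable over the field $\QQ(t)$ are rational. In the other case, $h_A*(-)$ and $h_L*(-)$ are polynomials in the operators $z_j\,\partial/\partial z_j$, which preserve rationality.
\end{proof}

Following \cite{HRW}, a finitely generated graded algebra $B$, not necessarily generated in one degree, is said to have the {\it Koszul property} if $\gr B=\bigoplus_pB_+^p/B_+^{p+1}$ is Koszul for the grading by $p$.

\begin{cor}\label{cor:gr}
Let $B$ be finitely generated. If $B$ has the Koszul property, then so does $A\circ B$. The converse holds if $A_\lambda\ne0$ for all $\lambda$.
\end{cor}

\begin{proof}
Since $A_\lambda A_\nu=A_{\lambda+\nu}$, one has $R_+^p=A\circ B_+^p$. Hence $\gr R=A[x]\circ\gr B$ as $\NN^{m+1}$-graded algebras, where the last coordinate records the exponent of $x$ in the first factor and $p$ in the second. Koszulity of $\gr B$ says that every monomial of $P^{\gr B}_\kk$ has equal exponents on $t$ and $z_{m+1}$. This is equivalent to the same condition on $1/P^{\gr B}_\kk$, and likewise for $R$. By Theorem~\ref{thm:multi}, one passes from $1/P^{\gr B}_\kk$ to $1/P^{\gr R}_\kk$ by multiplying each monomial by the appropriate $\dim A_\lambda$.
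\end{proof}

\subsection{Diagonalizable groups and weighted Veronese rings}

Let a diagonalizable group $\Delta$ act on $V=V_1\oplus\cdots\oplus V_m$, through a single character on each $V_j\ne0$. Grade $A=S$ by giving $V_j$ the $j^{th}$ unit vector as degree. Let $\Delta$ act on $\kk[y_1,\dots,y_m]$ through the same characters. Then
$$
S^\Delta=S\circ B,\qquad\text{where }B=\kk[y_1,\dots,y_m]^\Delta,
$$
and similarly for modules of semi-invariants. So Theorem~\ref{thm:multi} computes their $\prod_jGL(V_j)$-equivariant Poincar\'e series from the case where every $V_j$ is a line.

\begin{example}
Let $\Delta=\{(g_1,g_2,g_3):g_j^d=1,\ g_1g_2g_3=1\}$ with $d\ge3$, regarded as a group scheme. Then $B=\kk[y_1^d,y_2^d,y_3^d,y_1y_2y_3]$ is a hypersurface of multiplicity $3$, so $R=S^\Delta$ does not have the Koszul property. For all $V_1,V_2,V_3$ one obtains
$$
\frac1{P^R_\kk}=h_S*\frac{1-t^2(z_1z_2z_3)^d}{(1+tz_1^d)(1+tz_2^d)(1+tz_3^d)(1+tz_1z_2z_3)}.
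$$
\end{example}

Chase et al.\ \cite{Chase} show that two-dimensional normal affine semigroup rings, and in particular weighted Veronese rings in two variables, have the Koszul property. They also show that it can fail with more variables.

\begin{cor}
Whether the $d^{th}$ Veronese subring of a positively weighted polynomial ring has the Koszul property depends only on $\kk$, on $d$, and on the set of residues of the weights modulo $d$. It has the property, in any number of variables, if there are at most two such residues.
\end{cor}

\begin{proof}
Group the variables into subspaces $V_j$ by residue. The ring is $S\circ B$, where $B$ is a weighted Veronese ring with one variable for each residue. Apply Corollary~\ref{cor:gr}. For one residue $B$ is a polynomial ring, and for two residues use the result of \cite{Chase} just quoted.
\end{proof}

\subsection{Horospherical varieties}

Let $G$ be a simply connected semisimple group of rank $m$ over an algebraically closed field, and identify its dominant weights with $\NN^m$. The multihomogeneous coordinate ring $A=\bigoplus_\lambda H^0(\lambda)$ of the flag variety is Koszul; see \cite{IM} and \cite[\S3.5]{BK}. For a submonoid $\Lambda\subseteq\NN^m$ and a subset $\Gamma\subseteq\NN^m$ with $\Lambda+\Gamma\subseteq\Gamma$, put
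$$
R=\bigoplus_{\lambda\in\Lambda}H^0(\lambda)=A\circ\kk[\Lambda],\qquad M=\bigoplus_{\lambda\in\Gamma}H^0(\lambda)=A\circ\kk[\Gamma].
$$
In characteristic zero and for finitely generated $\Lambda$, these $R$ are the coordinate rings of the affine horospherical varieties of Vinberg and Popov \cite{VP}. Veronese rings arise for $G=SL(V)$ and $\Lambda=\NN\cdot d\omega_1$.

Theorem~\ref{thm:multi} determines the character of every $\Tor_i^R(\kk,M)$ from Weyl's character formula and the multigraded Betti numbers of $\kk$ and $\kk[\Gamma]$ over the toric ring $\kk[\Lambda]$. By Weyl's dimension formula, $\dim A_\lambda$ is a polynomial in $\lambda$ that is positive on $\NN^m$. Hence Corollaries~\ref{cor:rational} and~\ref{cor:gr} both apply.

\subsection{A symmetric function identity}

Take $m=1$, $A=L=S$ and $N=\kk$, and write $P^B_\kk=1+\sum_{j\ge1}c_jz^j$ and $1/P^B_\kk=\sum_{j\ge0}c'_jz^j$. Let $s_{\sigma(\alpha)}$ be the ribbon Schur function, so that $s_{(j)}$ is the character of $S_j$. Comparing Theorems~\ref{thm:main} and~\ref{thm:multi} gives
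$$
\Bigl(\sum_{j\ge0}c'_j\,s_{(j)}\Bigr)^{-1}=1+\sum_{\alpha}c_{\alpha_1}\cdots c_{\alpha_\ell}\,s_{\sigma(\alpha)},
$$
summed over compositions with positive parts. This identity is a form of Gessel's run theorem \cite{Gessel}. The two theorems interpret its two sides as two computations of $\Tor^R(\kk,\kk)$.

\end{document}
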